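# A short proof of superrigidity for Zariski dense maximal representations of complex hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozzetti proved that a Zariski dense maximal representation of a lattice of $\mathrm{SU}(1,p)$ into $\mathrm{PU}(m,n)$, $m\ne n$, extends to $\mathrm{SU}(1,p)$. We give a short proof, for uniform and non-uniform lattices, which uses no regularity of the boundary map beyond measurability. Maximality attaches to each chain a measurable section of the adjoint flat bundle, given by an orthogonal projection. By ergodicity and compactness of the sphere, these sections span a finite-dimensional space. The action of $\mathrm{SU}(1,p)$ on that space yields the extension. The argument applies to every simple Hermitian target that is not of tube type.

## 1. Introduction

Throughout, $G=\mathrm{SU}(1,p)$ with $p\ge2$, and $\Gamma<G$ is an arbitrary lattice. Let $H$ be a simple Lie group of Hermitian type and real rank $r$. The *Toledo invariant* $\tau(\rho)$ of a homomorphism $\rho:\Gamma\to H$ is defined by
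$$\mathrm T_b(\rho^*\kappa_H)=\tau(\rho)\,\kappa_G .$$
Here $\kappa_G,\kappa_H$ are the bounded Kähler classes, for the metrics of minimal holomorphic sectional curvature $-1$, and $\mathrm T_b$ is the transfer from $\Gamma$ to $G$ in bounded cohomology. One has $|\tau(\rho)|\le r$, and $\rho$ is called *maximal* if equality holds.

We give a new proof of the main theorem of [Po].

**Theorem 1** (Pozzetti). *Let $m,n\ge1$ with $m\neq n$. Every Zariski dense maximal representation $\rho:\Gamma\to \mathrm{PU}(m,n)$ is the restriction of a continuous homomorphism $G\to\mathrm{PU}(m,n)$.*

### Previous work

For targets of rank one, rigidity is due to Corlette [Co] for uniform lattices, and to Burger–Iozzi [BI08] and Koziarz–Maubon [KM08] for non-uniform ones.

Pozzetti's proof starts from a measurable boundary map that respects chains. Its main part, Sections 3–5 of [Po], shows that such a map is rational [Po, Theorem 1.6]. This involves:

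- a study of projections of chains, and of their stabilizers, in Heisenberg coordinates;
- the analysis of a measurable cocycle, with a separate argument when $m<n<2m$;
- a passage from rationality along chains to global rationality.

An argument with algebraic groups then gives the extension. The later generalization to cocycles by Sarti and Savini [SS] relies on the same rationality theorem.

For uniform lattices, Koziarz–Maubon [KM17] classified maximal representations into classical groups without assuming Zariski density, and Chaput–Maubon [CM] treated the exceptional groups. That approach uses harmonic maps, Higgs bundles along a foliation, and Ratner's theorems.

### What is new

We replace the rationality theorem, and the deduction of Theorem 1 from it, by an elementary extension criterion.

Let $X$ be the sphere of isotropic lines in $\mathbb C^{1,p}$. A *chain* is the set of isotropic lines in a complex plane of signature $(1,1)$. Two distinct points of $X$ lie on a unique chain. By Witt's theorem, $G$ is transitive on ordered pairs of distinct points, and hence on chains.

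**Theorem 2.** *Let $H$ be a connected simple Lie group with trivial centre, and let $\rho:\Gamma\to H$ be a homomorphism. Let $E$ be a nontrivial finite-dimensional real representation of $H$ that is irreducible under $\rho(\Gamma)$. Let $\mathcal F$ be the vector space of measurable maps $f:G\to E$, modulo equality almost everywhere, such that*
$$f(\gamma g)=\rho(\gamma)f(g)\qquad\text{for all }\gamma\in\Gamma\text{ and almost all }g\in G.$$
*Let $G$ act on $\mathcal F$ by $(hf)(g)=f(gh)$.*

*If the stabilizer of a chain fixes a nonzero element of $\mathcal F$, then $\rho$ extends to a continuous homomorphism $G\to H$.*

To deduce Theorem 1, we take $E=\mathfrak{su}(m,n)$. The fixed element is the traceless part of the orthogonal projection onto the subspace that the boundary map attaches to a chain. It is nonzero because $m\ne n$.

The idea of extending a representation by means of a finite-dimensional space of measurable sections is due to Margulis; see [Ma, Chapter VII] and [Mor, §16.5]. Steps 1 and 3 in Section 3 are versions of his arguments. He builds the space using centralizers of subtori, which requires higher rank. The new ingredients are a substitute for this in rank one (Step 2) and the use of the orthogonal projection.

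Two related ideas appear in the literature. Bader, Fisher, Miller and Stover [BFMS] derive superrigidity in rank one from invariance under a noncompact simple subgroup; for the target $\mathrm{PU}(1,p)$ they use Pozzetti's rationality theorem. Duchesne, Lécureux and Pozzetti [DLP] use chains to reduce infinite-dimensional targets to finite-dimensional ones.

In Section 5 we show that the same proof covers all simple Hermitian targets that are not of tube type.

## 2. Standard facts

The proof of Theorem 2 uses two classical theorems.

**(A) Moore's ergodicity theorem** ([Moo], [Zi, §2.2]). Let $Z<G$ be closed and noncompact. A measurable function $G\to\mathbb R$ that is invariant almost everywhere under each left translation by $\Gamma$ and each right translation by $Z$ is constant almost everywhere.

**(B) Borel's density theorem** ([Bo], [Mor, §4.5]). In a continuous finite-dimensional real representation of $G$, every $\Gamma$-invariant subspace is $G$-invariant.

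To use maximality we need three more facts. They predate [Po] and are also the starting point of that paper. No result of [Po] is assumed.

Let $H=\mathrm{PU}(m,n)$ with $m\le n$, so that $r=m$. The Shilov boundary $S$ of $H$ is the space of isotropic $m$-planes in $\mathbb C^{m,n}$. Two points $a,b\in S$ are *transverse* if $a\cap b=0$. In that case $a+b$ is a nondegenerate subspace of dimension $2m$.

**(C) The Bergmann cocycle** ([CØ], [BIW09, Proposition 5.6]). The Kähler area of geodesic triangles, divided by $\pi$, extends to a continuous $H$-invariant cocycle $\beta_H$ on pairwise transverse triples in $S$. It satisfies $|\beta_H|\le r$, and
$$|\beta_H(a,b,c)|=r\quad\Longrightarrow\quad a+b=a+c .$$
The corresponding cocycle $\beta_G$, on triples of distinct points of $X$, is Cartan's angular invariant. It equals $\pm1$ on triples that lie on a chain.

**(D) The boundary map** ([BI04, Proposition 7.2], [BIW07, Theorem 4.7]). If $\rho:\Gamma\to H$ is Zariski dense, there is a Borel map $\varphi:X\to S$ that is $\rho$-equivariant almost everywhere, and such that $\varphi(x),\varphi(y)$ are transverse for almost every $(x,y)\in X^2$.

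**(E) The Burger–Iozzi formula** ([BI09, Theorem 2.41]). With $\varphi$ as in (D) and $\mu$ the invariant probability measure on $\Gamma\backslash G$,
$$\int_{\Gamma\backslash G}\beta_H\big(\varphi(gx),\varphi(gy),\varphi(gz)\big)\,d\mu(g)=\tau(\rho)\,\beta_G(x,y,z)\tag{1}$$
for almost every $(x,y,z)\in X^3$. This is the definition of $\tau(\rho)$, expressed on the boundary.

## 3. Proof of Theorem 2

Let $f_0\in\mathcal F$ be nonzero and fixed by the stabilizer of a chain $C_0$. For distinct $x,y\in X$, choose $h\in G$ such that $hC_0$ is the chain through $x$ and $y$, and put $f_{x,y}=hf_0$. This does not depend on the choice of $h$, and
$$f_{x,y}=f_{y,x},\qquad hf_{x,y}=f_{hx,hy}\quad(h\in G).\tag{2}$$
Define subspaces of $\mathcal F$ by
$$U_x=\operatorname{span}\{f_{x,y}:y\ne x\},\qquad U=\sum_{x\in X}U_x .$$
Then $hU_x=U_{hx}$, and $U$ is nonzero and $G$-invariant.

Give $\mathcal F$ the topology of convergence in measure on compact subsets of $G$. This makes it a metrizable topological vector space. For each $f\in\mathcal F$ the map $h\mapsto hf$ is continuous, by truncation and the continuity of translations in $L^1$. The orbit map from $G$ onto the space of pairs of distinct points is open. So (2) shows that $f_{x,y}$ depends continuously on $(x,y)$.

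### Step 1. Each $U_x$ is finite-dimensional.

Let the vector $\xi$ span the line $x$. The transvections
$$w\longmapsto w+it\langle w,\xi\rangle\xi\qquad(t\in\mathbb R)$$
form a closed noncompact subgroup $Z$ of $G$. They preserve every subspace containing $x$, and hence every chain through $x$. Therefore $Z$ fixes every element of $U_x$.

We claim that if $f_1,\dots,f_k\in U_x$ are linearly independent, then so are the vectors $f_1(g),\dots,f_k(g)\in E$ for almost every $g$. This implies $\dim U_x\le\dim E$.

We use induction on $k$, the case $k=0$ being trivial. The set
$$A=\{g\in G: f_k(g)\in\operatorname{span}(f_1(g),\dots,f_{k-1}(g))\}$$
is left $\Gamma$-invariant and right $Z$-invariant up to null sets. By (A) it is null or conull. Suppose it is conull. Then
$$f_k(g)=\sum_{j<k}a_j(g)f_j(g)$$
almost everywhere. By the induction hypothesis the coefficients $a_j(g)$ are unique, and they are measurable by Cramer's rule. Uniqueness makes them left $\Gamma$-invariant and right $Z$-invariant, so they are constant by (A). This contradicts the independence of $f_1,\dots,f_k$. Hence $A$ is null, which proves the claim.

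### Step 2. The space $U$ is finite-dimensional.

Since $G$ is transitive on $X$, all the spaces $U_x$ have the same dimension $d$. Fix $x$, and choose $y_1,\dots,y_d\neq x$ such that $f_{x,y_1},\dots,f_{x,y_d}$ is a basis of $U_x$.

For all $x'$ in some neighbourhood of $x$, the elements $f_{x',y_1},\dots,f_{x',y_d}$ are still linearly independent. Otherwise there would be relations $\sum_j t_{k,j}f_{x_k,y_j}=0$ with $x_k\to x$ and unit vectors $t_k\in\mathbb R^d$. A convergent subsequence of $(t_k)$ would then give a nontrivial relation at $x$.

These $d$ elements therefore form a basis of $U_{x'}$. But $f_{x',y_j}=f_{y_j,x'}$ belongs to $U_{y_j}$. Hence
$$U_{x'}\subset U_{y_1}+\dots+U_{y_d}\qquad\text{for all $x'$ near $x$.}$$
Finitely many such neighbourhoods cover the compact space $X$. So $U$ is a sum of finitely many of the spaces $U_y$, and is finite-dimensional.

### Step 3. The action of $\Gamma$ on $E$ extends to $G$.

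The finite-dimensional space $U$ inherits its usual topology from $\mathcal F$, so it is a continuous representation of $G$. Choose Borel representatives for a basis of $U$. Evaluating them at $g\in G$ defines a linear map $e_g:U\to E$ that depends measurably on $g$. For each $h\in G$ and each $\gamma\in\Gamma$,
$$e_{gh}=e_g\circ h,\qquad e_{\gamma g}=\rho(\gamma)\circ e_g\qquad\text{for almost every }g.$$

By the first identity, the map $g\mapsto e_g\circ g^{-1}$ is invariant almost everywhere under each right translation. By Fubini's theorem it equals a constant $L\in\operatorname{Hom}(U,E)$ almost everywhere. Thus $e_g=L\circ g$ for almost every $g$, and $L\neq0$ because $U\ne0$. The second identity now gives
$$L\circ\gamma=\rho(\gamma)\circ L\qquad(\gamma\in\Gamma).$$

The image of $L$ is nonzero and $\rho(\Gamma)$-invariant, so it is $E$. The kernel of $L$ is $\Gamma$-invariant, so it is $G$-invariant by (B). Hence $E\cong U/\ker L$ carries a continuous representation $\pi$ of $G$ in which each $\gamma\in\Gamma$ acts as $\rho(\gamma)$.

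### Step 4. The homomorphism $\rho$ extends to $G$.

The Lie algebra $\mathfrak h$ of $H$ is simple and acts nontrivially on $E$, so it embeds in $\operatorname{End}(E)$. For $\gamma\in\Gamma$, conjugation by $\pi(\gamma)$ preserves $\mathfrak h$ and acts on it as $\operatorname{Ad}\rho(\gamma)$. By (B), conjugation by every $\pi(g)$ preserves $\mathfrak h$.

We obtain a continuous homomorphism $G\to\operatorname{Aut}(\mathfrak h)$ that extends $\operatorname{Ad}\circ\rho$. Since $G$ is connected, its image lies in $\operatorname{Aut}(\mathfrak h)^\circ$. Since $H$ is connected and simple with trivial centre, $\operatorname{Ad}:H\to\operatorname{Aut}(\mathfrak h)^\circ$ is an isomorphism. This gives the required extension. $\square$

## 4. Proof of Theorem 1

Changing the sign of the Hermitian form if necessary, we may assume $m<n$. Let $H=\mathrm{PU}(m,n)$, let $\rho:\Gamma\to H$ be Zariski dense and maximal, and let $\varphi$ be given by (D).

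We first show that $\varphi$ respects chains. This step is the same as in [Po, §2], where the argument is credited to Bucher (see [BBI]). We include the proof.

**Lemma 3.** *Let $x,y,z$ be distinct points of a chain. For almost every $g\in G$, the points $\varphi(gx),\varphi(gy),\varphi(gz)$ are pairwise transverse and*
$$\big|\beta_H(\varphi(gx),\varphi(gy),\varphi(gz))\big|=r.$$

*Proof.* For any distinct $x,y\in X$, the map $g\mapsto(gx,gy)$ is a submersion $G\to X^2$, so preimages of null sets are null. By (D), the points $\varphi(gx)$ and $\varphi(gy)$ are therefore transverse for almost every $g$. It follows that both sides of (1) are defined for *every* triple of distinct points.

Let $\Delta(x,y,z)$ be their difference. It is a bounded $G$-invariant Borel function, and it satisfies the cocycle identity
$$\Delta(x,y,z)=\Delta(x,y,w)+\Delta(y,z,w)-\Delta(x,z,w)\tag{3}$$
for all distinct $x,y,z,w$.

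By (E) and Fubini's theorem, there is a pair $x\ne y$ such that $\Delta(x,y,w)=0$ for almost every $w$. By $G$-invariance and transitivity on pairs, every pair $x\neq y$ has this property. Given distinct $x,y,z$, we can thus choose $w$ so that all three terms on the right of (3) vanish. So (1) holds for every triple of distinct points.

For a triple on a chain, the right side of (1) is $\pm r$, by maximality. The integrand takes values in $[-r,r]$ and $\mu$ is a probability measure. Hence the integrand has absolute value $r$ almost everywhere. $\square$

Let $E=\mathfrak{su}(m,n)$ be the adjoint representation of $H$. It is irreducible under $\rho(\Gamma)$, since by Zariski density an invariant subspace is an ideal.

For transverse $a,b\in S$, let $\Pi_{a+b}$ be the projection of $\mathbb C^{m,n}$ onto $a+b$ along $(a+b)^\perp$. It is self-adjoint for the Hermitian form and has trace $2m$. Therefore
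$$v(a,b)=i\Big(\Pi_{a+b}-\frac{2m}{m+n}\,\mathrm{Id}\Big)$$
belongs to $E$. The map $v$ has three properties:

1. It is continuous and $H$-equivariant, and $v(a,b)=v(b,a)$.
2. It is nowhere zero. Indeed $0<2m<m+n$, so $\Pi_{a+b}$ is not a scalar.
3. If $a,b,c$ are pairwise transverse and $|\beta_H(a,b,c)|=r$, then $v(a,b)=v(a,c)$. This follows from (C).

For distinct $x,y\in X$, define
$$f_{x,y}(g)=v\big(\varphi(gx),\varphi(gy)\big),$$
which makes sense for almost every $g$. By properties 1 and 2, this is a nonzero element of $\mathcal F$, and the identities (2) hold.

By Lemma 3 and property 3, we have $f_{x,y}=f_{x,z}$ in $\mathcal F$ whenever $x,y,z$ are distinct points of a chain. Together with the symmetry $f_{x,y}=f_{y,x}$, this shows that $f_{x,y}$ depends only on the chain through $x$ and $y$. By (2), it is fixed by the stabilizer of that chain. Theorem 2 now shows that $\rho$ extends to $G$. $\square$

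**Remark.** The differential of the extension maps $\mathfrak{su}(1,p)$ onto a nonzero $\rho(\Gamma)$-invariant subspace of $\mathfrak h$, so it is an isomorphism. Thus $\{m,n\}=\{1,p\}$. In particular, there is no Zariski dense maximal representation when $1<m<n$, which is [Po, Corollary 1.2].

## 5. Other targets

The linear model of $\mathrm{PU}(m,n)$ was used only to construct $v$. A similar map exists for every target that is not of tube type.

**Theorem 4.** *Let $H$ be a connected simple Lie group with trivial centre, of Hermitian type and not of tube type. Every Zariski dense maximal representation $\rho:\Gamma\to H$ extends to a continuous homomorphism $G\to H$. Consequently such a representation exists only if $H\cong\mathrm{PU}(1,p)$.*

This adds the groups with Lie algebra $\mathfrak{so}^*(4k+2)$, $k\ge2$, or $\mathfrak e_{6(-14)}$. For uniform lattices these types are treated in [KM17] and [CM]. I do not know a reference for non-uniform lattices.

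*Proof.* Let $S$ be the Shilov boundary of $H$. Transverse pairs are now those in the open $H$-orbit of $S^2$. Facts (D) and (E) hold as stated. So does (C), with its equality case in the following form [BIW09, §5]. Each transverse pair $a,b$ lies in the Shilov boundary of a unique maximal tube-type subdomain $Y(a,b)$, and $|\beta_H(a,b,c)|=r$ implies $Y(a,b)=Y(a,c)$.

Let $\mathfrak l(a,b)\subset\mathfrak h$ be the subalgebra generated by the infinitesimal transvections along $Y(a,b)$. It is invariant under the Cartan involution at any point of $Y(a,b)$, so the Killing form of $\mathfrak h$ is nondegenerate on it. Let $\Pi(a,b)\in\operatorname{End}(\mathfrak h)$ be the Killing-orthogonal projection onto $\mathfrak l(a,b)$.

Since $H$ is not of tube type, $\mathfrak l(a,b)$ is a proper nonzero subalgebra. It is therefore not an ideal, and $\Pi(a,b)$ is not fixed by $H$. Decompose $\operatorname{End}(\mathfrak h)$ into irreducible $H$-modules. Then $\Pi(a,b)$ has a nonzero component $v(a,b)$ in some nontrivial summand $E$. Because $H$ is transitive on transverse pairs, the same $E$ works for all pairs.

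By Zariski density, $E$ is irreducible under $\rho(\Gamma)$. The map $v$ has properties 1–3 of Section 4. The rest of that section, including the final remark, applies unchanged. $\square$

## References

[BBI] M. Bucher, M. Burger, A. Iozzi, *A dual interpretation of the Gromov–Thurston proof of Mostow rigidity and volume rigidity for representations of hyperbolic lattices*, in Trends in Harmonic Analysis, Springer, 2013.

[BFMS] U. Bader, D. Fisher, N. Miller, M. Stover, *Arithmeticity, superrigidity and totally geodesic submanifolds of complex hyperbolic manifolds*, Invent. Math. 233 (2023); arXiv:2006.03008.

[BI04] M. Burger, A. Iozzi, *Bounded Kähler class rigidity of actions on Hermitian symmetric spaces*, Ann. Sci. École Norm. Sup. 37 (2004).

[BI08] M. Burger, A. Iozzi, *A measurable Cartan theorem and applications to deformation rigidity in complex hyperbolic geometry*, Pure Appl. Math. Q. 4 (2008).

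[BI09] M. Burger, A. Iozzi, *A useful formula from bounded cohomology*, Sémin. Congr. 18, Soc. Math. France, 2009.

[BIW07] M. Burger, A. Iozzi, A. Wienhard, *Hermitian symmetric spaces and Kähler rigidity*, Transform. Groups 12 (2007).

[BIW09] M. Burger, A. Iozzi, A. Wienhard, *Tight homomorphisms and Hermitian symmetric spaces*, Geom. Funct. Anal. 19 (2009); arXiv:0710.5641.

[Bo] A. Borel, *Density properties for certain subgroups of semi-simple groups without compact components*, Ann. of Math. 72 (1960).

[CM] P.-E. Chaput, J. Maubon, *Maximal representations of uniform complex hyperbolic lattices in exceptional Hermitian Lie groups*, arXiv:1703.08495.

[Co] K. Corlette, *Flat $G$-bundles with canonical metrics*, J. Differential Geom. 28 (1988).

[CØ] J.-L. Clerc, B. Ørsted, *The Gromov norm of the Kaehler class and the Maslov index*, Asian J. Math. 7 (2003).

[DLP] B. Duchesne, J. Lécureux, M. B. Pozzetti, *Boundary maps and maximal representations on infinite dimensional Hermitian symmetric spaces*, arXiv:1810.10208.

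[KM08] V. Koziarz, J. Maubon, *Harmonic maps and representations of non-uniform lattices of $\mathrm{PU}(m,1)$*, Ann. Inst. Fourier 58 (2008); arXiv:math/0309193.

[KM17] V. Koziarz, J. Maubon, *Maximal representations of uniform complex hyperbolic lattices*, Ann. of Math. 185 (2017); arXiv:1506.07274.

[Ma] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.

[Moo] C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. 88 (1966).

[Mor] D. W. Morris, *Introduction to Arithmetic Groups*, Deductive Press, 2015; arXiv:math/0106063.

[Po] M. B. Pozzetti, *Maximal representations of complex hyperbolic lattices into $\mathrm{SU}(m,n)$*, Geom. Funct. Anal. 25 (2015); arXiv:1407.3903.

[SS] F. Sarti, A. Savini, *Superrigidity of maximal measurable cocycles of complex hyperbolic lattices*, Math. Z. 300 (2022); arXiv:2002.03628.

[Zi] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
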